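\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\al}[1]{\mathcal{#1}}
\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\ak}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Twisted conformal blocks as Taylor series]{Twisted conformal blocks as Taylor series of generalized theta functions}
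\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zelaci's identification of generalized theta functions on the moduli stacks of anti-invariant vector bundles with twisted conformal blocks. A theta function is sent to its Taylor series at the trivial bundle. Conversely, a conformal block is a polynomial on each chart obtained by multiplying unipotent one-parameter groups, and these polynomials glue. The proof does not use uniformization in families, the Borel--Weil theorem of Kumar and Mathieu, or the integrality of any ind-scheme.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a connected smooth complex projective curve, and let $\sigma\neq1$ be an involution of $X$ whose set $R$ of fixed points is non-empty. Write $\pi:X\ra Y$ for the quotient map. An isomorphism $\psi:\sigma^*E\ra E^*$ makes a vector bundle $E$ \emph{anti-invariant}. One calls $(E,\psi)$ $\sigma$-symmetric when $\psi$ is hermitian with respect to $\sigma$, and $\sigma$-alternating when it is skew-hermitian.

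The $\sigma$-symmetric bundles of rank $r$ with trivialized determinant form a stack $\sr{SU}_X^{\sigma,+}(r)$. For $r$ even, the $\sigma$-alternating ones of trivial type form a stack $\sr{SU}_X^{\sigma,-}(r)$ (see \S\ref{stack}). Both carry the determinant line bundle $\al D$, with fibre $\det R\Gamma(X,E)^{-1}$ at $E$. On the second stack there are also the Pfaffian line bundles of \cite{Z}. All we use about them is that they are square roots of $\al D$.

Our purpose is to give a simple proof of the main theorem of Zelaci \cite[Theorem 1.1]{Z}. The twisted conformal blocks $\al V_{\sigma,\pm}(k)$ are recalled in Section \ref{prelim}.

\begin{theo}\label{main}
Let $r\geqslant2$ and $k\geqslant0$, and, for $r$ even, let $\al P$ be any square root of $\al D$ on $\sr{SU}_X^{\sigma,-}(r)$. Taylor expansion at the trivial bundle gives canonical isomorphisms
$$H^0(\sr{SU}_X^{\sigma,-}(r),\al P^k)\cong\al V_{\sigma,-}(k),\qquad H^0(\sr{SU}_X^{\sigma,+}(r),\al D^k)\cong\al V_{\sigma,+}(k).$$
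\end{theo}
As usual, the isomorphisms are normalized by a basis of the fibre of $\al P$ or $\al D$ at the trivial bundle.

The untwisted analogue is due to Beauville--Laszlo, Faltings and Kumar--Narasimhan--Ramanathan \cite{BL,Fa,KNR}. Zelaci's theorem has been extended to other parahoric group schemes by Hong--Kumar \cite{HK}, under a condition on the level, and by Damiolini--Hong \cite{DH}. See also Balaji--Pandey \cite{BP}, who compare different parahoric stacks by Hecke correspondences. We do not aim at that generality. The proofs in \cite{Z,HK,DH} follow the plan of \cite{BL,LS}, which requires four substantial results:
\begin{enumerate}
\item uniformization of families of torsors \cite{He};
\item reducedness of the twisted affine Grassmannian, and its identification with a Kac--Moody flag variety \cite{PR};
\item the Borel--Weil theorem for that flag variety \cite{Ku,Ma};
\item integrality of the ind-group of equivariant maps $X\sm R\ra\SL_r$.
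\end{enumerate}

We use none of the four. We cover the stack by open subsets of affine spaces, by applying products $\exp(a_1x_1)\cdots\exp(a_Nx_N)$ to the trivial bundle, where the $x_i$ are nilpotent adelic matrices. On such a chart, a section $s$ and its conformal block $\phi$ are related by
$$s(a_1,\dots,a_N)=\phi\bigl(\exp(a_1x_1)\cdots\exp(a_Nx_N)\,v\bigr),$$
where $v$ is the vacuum vector. Given $s$, the left side is a polynomial, and this forces $\phi$ to factor through the integrable module. Given $\phi$, the right side is a polynomial. Since the stack is smooth, the gluing of these polynomials can be checked on $\bb C$-points, where uniformization is linear algebra.

The results we quote are classical: the presentation of integrable highest weight modules, Tsen's theorem, the generation of special unitary groups over a field by triangular matrices, the gluing of bundles from lattices, and the smoothness of the stack.

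Several ideas are borrowed. The adelic point of view on current algebra is Witten's \cite{W}; see also \cite{Lo}. The link between jets of sections and the vacuum module is standard \cite{BFM,FB}. Functions that are polynomial along products of root subgroups were studied by Kac and Peterson \cite{KP}, and exponentials of nilpotent loops are used in \cite{Fa}. Generation by unipotents over the function field is also the source of Drinfeld's connectedness argument, used in \cite{LS,Z,HK}. The proof of Lemma \ref{propagation} adapts one by Beauville \cite{Be}, and the central extension and its $\tau$-function are those of \cite[\S4]{BL}.

\section{Preliminaries on vacuum modules}\label{prelim}
We treat the two cases together, and put
$$(\sr M,\al L,c)=(\sr{SU}_X^{\sigma,+}(r),\al D,2k)\quad\text{or}\quad(\sr{SU}_X^{\sigma,-}(r),\al P,k).$$
Accordingly, let $J$ be a symmetric or alternating antidiagonal matrix with antidiagonal entries $\pm1$. It differs from the form used in \cite{Z} by a constant change of basis. For an algebra $S$ with involution $\sigma$, put
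$$G(S)=\{g\in\SL_r(S):{}^t\sigma(g)Jg=J\},\qquad \g(S)=\{x\in\ak{sl}_r(S):{}^t\sigma(x)J+Jx=0\}.$$
The second notation also applies to $\sigma$-stable subspaces of $S$. Let $\ak n(S)$ and $\ak n'(S)$ be the strictly upper and strictly lower triangular matrices in $\g(S)$. An element of $\ak n(S)\cup\ak n'(S)$ will be called \emph{triangular}.

Let $F=\bb C(X)$. Choose a coordinate $t_p$ at each $p\in X$, with $\sigma^*t_{\sigma(p)}=-t_p$. The ring of adeles of $X$ is
$$\bb A=\bb O\oplus\bb O^-,\qquad\bb O=\prod_p\bb C[[t_p]],\qquad\bb O^-=\bigoplus_pt_p^{-1}\bb C[t_p^{-1}].$$
For $y\in Y$, we denote by $\sr O_y\subset\sr K_y$ the factors of $\bb O\subset\bb A$ lying over $y$. The letter $D$ always stands for an effective $\sigma$-invariant divisor, and $\bb O(-D)\subset\bb O$ is its ideal. We have
\begin{equation}\label{span}
\g(S)=\ak n(S)+\ak n'(S)+[\ak n(S),\ak n'(S)]\qquad\text{for }S=F,\ \bb A.
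\end{equation}
For $S=F$, this becomes the corresponding identity for $\ak{sl}_r$ after extending scalars from $F^\sigma$ to $F$. For $S=\bb A$, tensor with $\bb A^\sigma$.

Let $\hg=\g(\bb A)\oplus\bb CK$ be the central extension with cocycle
\begin{equation}\label{cocycle}
(x,x')\longmapsto\frac12\sum_{p\in X}\Res_p\Tr(dx\cdot x')\,K.
\end{equation}
It contains $\g(\bb O)$ and $\g(\bb O^-)$ as subalgebras, and also $\g(F)$ by the residue theorem. The \emph{vacuum module} $V$ is the $\hg$-module generated by a vector $v$ with the relations $\g(\bb O)v=0$ and $Kv=cv$. It is the restricted tensor product of the vacuum modules $V_y$ of the algebras $\hg_y=\g(\sr K_y)\oplus\bb CK$.

We recall what we need from \cite[Chapters 3, 7, 8 and Corollary 10.4]{K}; see also \cite[\S2]{HK}. The algebra $\hg_y$ is a completed affine Kac--Moody algebra, without the derivation. Its type is $A_{r-1}^{(2)}$ if $y\in\pi(R)$ and $r\geqslant3$, and $A^{(1)}_{r-1}$ otherwise. Its Chevalley generators $e_i,f_i$ are triangular, and $\ak n(\sr K_y)$, $\ak n'(\sr K_y)$ are topologically spanned by real root vectors. We have $e_iv=0$ and $[e_i,f_i]v=m_iv$. Here $m_i=0$ if $f_i$ is a constant matrix; for the other nodes, $m_i=k$ if $y\in\pi(R)$ and $m_i=c$ if not. The quotient $\al H_y$ of $V_y$ by the submodule generated by the $f_i^{m_i+1}v$ is the irreducible module with this highest weight. Real root vectors act on it locally nilpotently.

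Let $\al H$ be the restricted tensor product of the $\al H_y$. It is the quotient of $V$ by all the relations $f_i^{m_i+1}v=0$, for all $y$. The grading by powers of the $t_p$ gives $V=\bb Cv\oplus\g(\bb O^-)V$, and likewise for $\al H$. Let $v^*$ be the coefficient of $v$. For $h\in\al H$,
\begin{equation}\label{irred}
v^*(uh)=0\ \text{ for all }u\in U(\hg)\quad\Longrightarrow\quad h=0.
\end{equation}
Indeed, this holds in each $\al H_y$ by irreducibility, and passes to tensor products.

We record two facts about a fixed pair $e_i,f_i$ acting on $V$. First, the identity $e_if_i^nv=n(m_i+1-n)f_i^{n-1}v$ gives
\begin{equation}\label{sl2}
e_i^jf_i^{j+m_i+1}v\in\bb C^*\cdot f_i^{m_i+1}v\qquad(j\geqslant0).
\end{equation}
Second, $\ad f_i$ is nilpotent, so for $D$ large all its powers send $\g(\bb O(-D))$ into $\g(\bb O)$. Hence there is a $D$ such that
\begin{equation}\label{uniform}
\g(\bb O(-D))\,f_i^jv=0\qquad\text{for all }j\geqslant0.
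\end{equation}

\begin{lemm}\label{nilpotent}
Every triangular $x\in\g(\bb A)$ acts locally nilpotently on $\al H$.
\end{lemm}
\begin{proof}
The components of $x$ commute and almost all of them kill $v$. So it suffices to consider $x\in\ak n(\sr K_y)$ and $h\in\al H_y$, the case of $\ak n'$ being the same. For some $d$, the element $x$ lies in the subalgebra $\ak a\subset\ak n(\sr K_y)$ of matrices whose $(i,j)$ entry has a pole of order at most $d(j-i)$. This subalgebra is spanned by the elements that kill $h$ together with finitely many real root vectors. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $U(\ak a)h$ is finite dimensional. Since $x$ strictly raises the weights of $\mathrm{diag}(r-1,r-3,\dots,1-r)$, we get $x^nh=0$ for $n$ large.
\end{proof}

\subsection*{Twisted conformal blocks}
Put $\sr A_R=H^0(X\sm R,\al O_X)$ and $\al H_R=\bigotimes_{y\in\pi(R)}\al H_y$.

\begin{defi}
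$\al V_{\sigma,\pm}(k)$ is the space of linear forms on $\al H_R$ that are $\g(\sr A_R)$-invariant, that is, vanish on $\g(\sr A_R)\al H_R$.
\end{defi}

\begin{rema}
At a branch point, $\al H_y$ is the module $\al H_\pm(k)$ of \cite[Theorem 5.2]{Z}. For $r\geqslant3$ its highest weight is $k$ times the fundamental weight of the node outside the diagram of $\g(\bb C)=\ak{so}_r$ or $\ak{sp}_r$. For $r=2l+1$ this is the node numbered $l$ in \cite{K}, and $o$ in \cite{HK}. With the normalization \eqref{cocycle}, the level in the symmetric case is thus $2k$ for both parities of $r$.
\end{rema}

The next lemma is the propagation of vacua \cite{Be,HK}.

\begin{lemm}\label{propagation}
Restriction to $\al H_R=\al H_R\otimes v$ identifies the space of $\g(F)$-invariant linear forms on $\al H$ with $\al V_{\sigma,\pm}(k)$.
\end{lemm}
\begin{proof}
Define $\bb A'$, $\bb O'$, $V'$ like $\bb A$, $\bb O$, $V$, omitting the points of $R$. As $X\sm R$ is affine, $F+\bb O'(-D)=\bb A'$ for all $D$, and $F\cap\bb O'=\sr A_R$. So $\g(F)/\g(\sr A_R)=\g(\bb A')/\g(\bb O')$, and by PBW the natural map
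$$U(\g(F))\otimes_{U(\g(\sr A_R))}\al H_R\longrightarrow\al H_R\otimes V'$$
is bijective. Hence each element of $\al V_{\sigma,\pm}(k)$ extends uniquely to a $\g(F)$-invariant form $\phi$ on $\al H_R\otimes V'$. We must show that $\phi$ factors through $\al H$.

The subspace $Z=\{z\in V':\phi(\al H_R\otimes z)=0\}$ is stable under $\g(F)$. It is therefore stable under $\g(\bb A')$, because each vector is killed by some $\g(\bb O'(-D))$. It remains to see that $f_i^{m_i+1}v\in Z$ for a generator $f_i$ at a point $y\notin\pi(R)$. Take $D$ as in \eqref{uniform}, and a triangular $x\in\g(\sr A_R)$ congruent to $e_i$ modulo $\bb O'(-D)$. For $h\in\al H_R$,
$$\phi(h\otimes e_i^jf_i^{j+m_i+1}v)=\phi(h\otimes x^jf_i^{j+m_i+1}v)=(-1)^j\phi(x^jh\otimes f_i^{j+m_i+1}v).$$
This vanishes for large $j$ by Lemma \ref{nilpotent}, and \eqref{sl2} concludes the proof.
\end{proof}

\section{Loop groups and unipotent charts}

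\subsection{The moduli stack}\label{stack}
The stack $\sr M$ classifies triples $(E,\psi,\delta)$, where $\psi$ is a non-degenerate hermitian (resp.\ skew-hermitian) form on $E$ and $\delta$ is a compatible volume form. Compatibility means that the Gram matrix of a local basis of volume $1$ has determinant $\det J$. In the alternating case the type is trivial: at each $p\in R$, this matrix has the same Pfaffian as $J$.

Such a triple is isomorphic to $E_0=(\al O_X^r,J,1)$ \'etale locally on $Y$. This is clear away from $R$. At $p\in R$, choose a basis of the fibre with Gram matrix $J$ and volume $1$; the sign of the volume is right by the condition on the type, or can be corrected by a reflection. Extend it to a local basis, with Gram matrix $Jb$ say. Multiply this basis by $b^{-1/2}$, and then divide it by the $r$-th root of its volume.

So $\sr M$ is the stack of torsors under the smooth affine group scheme $\mathrm{Aut}(E_0)$ on the curve $Y$. Any such stack is algebraic, locally of finite type and smooth \cite[Proposition 1]{He}. The first order deformations of a torsor are given by $H^1$ of its adjoint bundle.

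\subsection{Lattices}
In what follows, functors are defined on finitely generated $\bb C$-algebras $B$. We need neither to sheafify them nor to represent them. Define $\bb A_B=\bb O_B\oplus\bb O_B^-$ by using series with coefficients in $B$. A \emph{lattice} over $B$ is a submodule $\Lambda=g\Lambda_0$ of $\bb A_B^r$, where $\Lambda_0=\bb O_B^r$ and $g\in G(\bb A_B)$. Gluing at the finitely many poles of $g$ \cite[Proposition 1.4]{BL} gives a vector bundle $E_\Lambda$ on $X_B$. It is the sheaf of meromorphic vectors whose expansions lie in $\Lambda$. With the form $J$ and the standard volume form, it is an object of $\sr M(B)$.

The following is Weil's description of the $\bb C$-points.

\begin{lemm}\label{weil}
Every object of $\sr M(\bb C)$ is isomorphic to some $E_\Lambda$. The isomorphisms $E_\Lambda\ra E_{\Lambda'}$ are the elements $\gamma\in G(F)$ with $\gamma\Lambda=\Lambda'$.
\end{lemm}
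\begin{proof}
By Tsen's theorem the norm $F\ra F^\sigma$ is onto, so every non-degenerate hermitian space over $F$ has an orthonormal basis. Skew-hermitian forms become hermitian after multiplication by an anti-invariant function. Thus $(E,\psi)$ is generically isometric to $E_0$. The two volume forms then differ by an element of norm $1$, which we remove by rescaling one vector of an orthogonal basis. Comparing this generic trivialization with local ones gives $g\in G(\bb A)$ with $E\cong E_{g\Lambda_0}$. The second assertion follows by restriction to the generic point.
\end{proof}

Over a field of characteristic $0$, the group $\SL_r$ and the special unitary group of an antidiagonal form are generated by their upper and lower unitriangular matrices \cite[Lemma 64]{St}. In our notation:
\begin{equation}\label{generation}
\text{for $S=F$ or $\sr K_y$, the $\exp x$ with $x\in\g(S)$ triangular generate $G(S)$.}
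\end{equation}

\subsection{Central extension}
The relative determinant of two lattices is the invertible $B$-module
$$(\Lambda:\Lambda')=\det\bigl(\Lambda/\Lambda_0(-D)\bigr)\otimes\det\bigl(\Lambda'/\Lambda_0(-D)\bigr)^{-1}\qquad(D\text{ large}).$$
Let $T^{\det}(B)$ be the set of pairs $(\Lambda,\xi)$, where $\xi$ is a generator of $(\Lambda:\Lambda_0)$. Let $\widehat G(B)$ be the set of pairs $(g,\xi)$, where $g\in G(\bb A_B)$ and $\xi$ generates $(g\Lambda_0:\Lambda_0)$. The rules
$$(g,\xi)(g',\xi')=(gg',\,g(\xi')\otimes\xi),\qquad(g,\xi)(\Lambda,\xi')=(g\Lambda,\,g(\xi')\otimes\xi)$$
make $\widehat G$ a group functor with a central subgroup $\bb G_m$, acting on $T^{\det}$.

Let $P$ be the projection of $\bb A_B^r$ onto $\Lambda_0$ along $(\bb O_B^-)^r$. Call $\Lambda$ \emph{transversal} if $P:\Lambda\ra\Lambda_0$ is bijective. This can be tested modulo $\Lambda_0(-D)$, so it is an open condition on $\mathrm{Spec}\,B$. For such a lattice, $\xi_\Lambda=\det\bigl((P|_\Lambda)^{-1}\bigr)$ generates $(\Lambda:\Lambda_0)$.

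The lattice $g\Lambda_0$ is transversal exactly when $P_g=Pg|_{\Lambda_0}$ is invertible. In that case we put $\widehat g=(g,\xi_{g\Lambda_0})$. Since $(P|_{g\Lambda_0})^{-1}=gP_g^{-1}$, we have, whenever the three lifts are defined,
\begin{equation}\label{hat}
\widehat g\,\widehat{g'}=\det\bigl(P_{gg'}(P_gP_{g'})^{-1}\bigr)\,\widehat{gg'}.
\end{equation}
For $g=1+\epsilon x$ and $g'=1+\epsilon'x'$, with $\epsilon^2=\epsilon'^2=0$, this determinant is $1+\epsilon\epsilon'\Tr(Px(1-P)x'P)$. A check on monomials shows that
$$\Tr(Px(1-P)x'P)-\Tr(Px'(1-P)xP)=\sum_p\Res_p\Tr(dx\cdot x').$$
So $\hg$ is the Lie algebra of $\widehat G$, by
\begin{equation}\label{lie}
x\longmapsto\widehat{1+\epsilon x},\qquad K\longmapsto1+2\epsilon\in\bb G_m.
\end{equation}

\subsection{Charts}
If $x\in\g(\bb A)$ is triangular, the operators $P_{\exp(ax)}$ are unitriangular. By \eqref{hat}, $\Exp(ax)=\widehat{\exp(ax)}$ is then a homomorphism $\bb G_a\ra\widehat G$ with derivative $x$. Put
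$$\al N=\{\exp(\ad x')\,x\ :\ x,x'\in\g(\bb A)\text{ triangular}\}\subset\hg.$$
Conjugating by $\Exp(x')$, we see that every $x\in\al N$ is the derivative of a homomorphism $a\mapsto\Exp(ax)$ from $\bb G_a$ to $\widehat G$. In the same way, Lemma \ref{nilpotent} shows that every $x\in\al N$ is locally nilpotent on $\al H$. We also write $\Exp(ax)$ for the exponential of $ax$ on $\al H$.

The span of $\al N$ contains the coefficients of the polynomials $\exp(a\ad x')x$, in particular $x$ and $[x',x]$. By \eqref{span}, \emph{$\al N$ and $K$ span $\hg$.}

A \emph{word} is a finite sequence $w=(x_1,\dots,x_N)$ in $\al N$. Put
$$w(a)=\Exp(a_1x_1)\cdots\Exp(a_Nx_N),\qquad a=(a_1,\dots,a_N).$$
The lattice $w(a)\Lambda_0$ over $\bb C[a]$ defines a morphism $q_w:\bb C^N\ra\sr M$. Let $U_w\subset\bb C^N$ be the open set where $q_w$ is smooth.

\begin{lemm}\label{charts}
Every lattice over $\bb C$ is of the form $w(a)\Lambda_0$ with $a\in\bb C^N$, and the $U_w$ cover $\sr M$.
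\end{lemm}
\begin{proof}
A lattice $\Lambda=g\Lambda_0$ differs from $\Lambda_0$ at finitely many points, so the first assertion follows from \eqref{generation}. The first order deformations of $E_\Lambda$ form the finite dimensional space
$$H^1(X,\al End_0E_\Lambda)^\sigma=\g(\bb A)/\bigl(\g(F)+g\,\g(\bb O)g^{-1}\bigr),$$
the class of $x$ being given by the lattice $(1+\epsilon x)\Lambda$. Write $\Lambda=w(a)\Lambda_0$, and add in front of $w$ finitely many elements of $\al N$ which span this space. The morphism attached to the new word has a surjective Kodaira--Spencer map at the point $(0,a)$. As $\sr M$ is smooth, the morphism is smooth at that point. We conclude by Lemma \ref{weil}.
\end{proof}

\section{Determinant and Pfaffian line bundles}
Let $T(B)$ be the set of pairs $(\Lambda,\eta)$, where $\Lambda$ is a lattice and $\eta$ generates the $B$-module $\al L^{-1}_{E_\Lambda}$. Let $T^0\subset T$ be the subfunctor where $\Lambda$ is transversal. Fix a point $o=(\Lambda_0,\eta_0)\in T(\bb C)$. The exact sequences
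$$0\ra\al O(-D)^r\ra E_\Lambda\ra\Lambda/\Lambda_0(-D)\ra0$$
give $\al D^{-1}_{E_\Lambda}=(\Lambda:\Lambda_0)\otimes\al D^{-1}_{E_0}$. We obtain a map $T\ra T^{\det}$. It is the isomorphism $\eta\mapsto\eta/\eta_0$ if $\al L=\al D$, and the \'etale double cover $\eta\mapsto\eta^2/\eta_0^2$ if $\al L=\al P$.

A section of an \'etale double cover extends uniquely to a nilpotent thickening. It also extends uniquely from $\{0\}\times\mathrm{Spec}\,B$ to $\bb C^N\times\mathrm{Spec}\,B$, since $\bb C^N$ is simply connected. Hence the following actions on $T^{\det}$ lift uniquely to $T$, and commute with scalars:
\begin{itemize}
\item the action of the elements of $\widehat G(B)$ that are trivial modulo nilpotents, the lift being required to be trivial modulo nilpotents;
\item the action $a\mapsto\Exp(ax)$ of $\bb G_a$, for each $x\in\al N$.
\end{itemize}
The two lifts agree when $a$ is nilpotent. On $T$, as on $\al H$, the symbol $w(a)$ denotes the composite of the operators $\Exp(a_ix_i)$.

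A \emph{function} on $T$ is a family of maps $\theta:T(B)\ra B$, natural in $B$. It has \emph{degree $k$} if $\theta(\lambda z)=\lambda^k\theta(z)$ for $\lambda\in B^*$. The same definitions apply to $T^0$. Differentiating the infinitesimal action makes the functions of degree $k$ a right $U(\hg)$-module: we write $\theta x$ for the derivative of $\theta$ along $x$. By \eqref{lie}, $K$ acts on $T$ as the scalar $1+2\epsilon$ if $\al L=\al D$, and as its square root $1+\epsilon$ if $\al L=\al P$. Moreover $\g(\bb O)$ fixes $o$. So in both cases
\begin{equation}\label{vacuum}
\theta K=c\,\theta,\qquad(\theta x)(o)=0\quad\text{for }x\in\g(\bb O).
\end{equation}

\begin{lemm}\label{tau}
There is a function $\tau$ of degree $1$ on $T^0$ such that $\tau(o)=1$ and $\tau x=0$ for all $x\in\g(\bb O^-)$.
\end{lemm}
\begin{proof}
It suffices to lift the points $(\Lambda,\xi_\Lambda)$, for $\Lambda$ transversal, to points $\zeta(\Lambda)\in T^0(B)$, naturally in $B$ and with $\zeta(\Lambda_0)=o$. Indeed, we then put $\tau(\lambda\zeta(\Lambda))=\lambda$. For $x\in\g(\bb O^-)$, the matrix $g=1+\epsilon x$ preserves $\ker P$, so $\widehat g(\Lambda,\xi_\Lambda)=(g\Lambda,\xi_{g\Lambda})$. By uniqueness of lifts $\widehat g\,\zeta(\Lambda)=\zeta(g\Lambda)$, that is, $\tau x=0$.

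For $\al L=\al D$ there is nothing to lift. For $\al L=\al P$ we contract $\Lambda=g\Lambda_0$ to $\Lambda_0$ by means of the Birkhoff factorization (cf.\ \cite[Proposition 1.12]{BL}). Let $g_-$ be the unique matrix congruent to $1$ modulo $\bb O_B^-$ whose columns lie in $\Lambda$. At each point $p$, these columns form a basis of $\Lambda_p\cap B[t_p^{-1}]^r$. By transversality this is a complement of $t_p\Lambda_p$ in $\Lambda_p$. Hence $g=g_-g_+$ with $g_+\in\GL_r(\bb O_B)$, and $\det g_-\in\bb O_B\cap(1+\bb O_B^-)=\{1\}$. Applying the involution $g\mapsto J^{-1}\,{}^t\sigma(g)^{-1}J$ and using uniqueness, we find $g_-\in G(\bb A_B)$.

Now replace each $t_p^{-1}$ by $at_p^{-1}$ in $g_-$. This gives a transversal lattice $\Lambda_a$ over $B[a]$, equal to $\Lambda_0$ at $a=0$ and to $\Lambda$ at $a=1$. Take the unique lift of $(\Lambda_a,\xi_{\Lambda_a})$ that starts at $o$, and let $\zeta(\Lambda)$ be its value at $a=1$.
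\end{proof}

An element $\gamma\in G(F)$ gives isomorphisms $E_\Lambda\ra E_{\gamma\Lambda}$. Since $\al L$ is a line bundle on $\sr M$, this defines an action $z\mapsto\gamma*z$ of $G(F)$ on $T(\bb C)$.

\begin{lemm}\label{rational}
If $x\in\g(F)$ is triangular and $z\in T(\bb C)$, then $\exp(x)*z=\Exp(x)z$.
\end{lemm}
\begin{proof}
Let $z=(\Lambda,\eta)$. The matrix $\exp(ax)$ is an isomorphism, over $\bb C[a]$, from the constant family $E_\Lambda$ to $E_{\exp(ax)\Lambda}$. So $\exp(ax)*z$ and $\Exp(ax)z$ are two points of $T(\bb C[a])$ with the same lattice. Their ratio is a unit of $\bb C[a]$ with value $1$ at $a=0$, hence equals $1$.
\end{proof}

\section{Generalized theta functions and conformal blocks}
Let $\theta$ be a function of degree $k$ on $T^0$. By \eqref{vacuum}, the formula
$$\phi_\theta(uv)=(\theta u)(o),\qquad u\in U(\hg),$$
defines a linear form $\phi_\theta$ on $V$. For $x\in\al N$ we have $\frac{d}{da}\theta(\Exp(ax)z)=(\theta x)(\Exp(ax)z)$. So for any word $w=(x_1,\dots,x_N)$, the Taylor expansion of $\theta(w(a)o)$ at $a=0$ is
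\begin{equation}\label{taylor}
\theta(w(a)o)=\sum_{n_1,\dots,n_N\geqslant0}\frac{a_1^{n_1}\cdots a_N^{n_N}}{n_1!\cdots n_N!}\,\phi_\theta(x_1^{n_1}\cdots x_N^{n_N}v).
\end{equation}
If $\phi_\theta$ factors through $\al H$, the right side is the polynomial $\phi_\theta(w(a)v)$. As $w$ varies, the vectors $x_1^{n_1}\cdots x_N^{n_N}v$ span $V$, because $\al N$ and $K$ span $\hg$.

\begin{prop}\label{plucker}
There is a unique map of sets $\iota:T(\bb C)\ra\al H$ such that
$$\iota(\lambda\,w(a)o)=\lambda^k\,w(a)v$$
for all words $w$, all $a\in\bb C^N$ and all $\lambda\in\bb C^*$.
\end{prop}
\begin{proof}
By Lemma \ref{charts}, every point of $T(\bb C)$ has the form $\lambda w(a)o$. Words can be concatenated, and the inverse of $w(a)$ is a value of the reversed word, both on $T$ and on $\al H$. So it suffices to show that $w(b)o=\lambda o$ implies $w(b)v=\lambda^kv$.

Lemma \ref{tau} gives $\phi_{\tau^k}=v^*$. Let $u\in U(\hg)$ and $\theta=\tau^ku$. Then $\phi_\theta(h)=v^*(uh)$, so $\phi_\theta$ factors through $\al H$. The set of $a\in\bb C^N$ with $w(a)o\in T^0$ is Zariski open, hence irreducible, and contains $0$ and $b$. On this set, the regular functions $\theta(w(a)o)$ and $v^*(u\,w(a)v)$ have the same Taylor series at $0$ by \eqref{taylor}. Therefore they agree at $b$:
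$$v^*(u\,w(b)v)=\theta(\lambda o)=\lambda^k\theta(o)=v^*(u\,\lambda^kv).$$
Since $u$ is arbitrary, \eqref{irred} gives $w(b)v=\lambda^kv$.
\end{proof}

A section $s\in H^0(\sr M,\al L^k)$ defines the function $\theta_s(\Lambda,\eta)=\langle s(E_\Lambda),\eta^k\rangle$ of degree $k$ on $T$. Put $\phi_s=\phi_{\theta_s}$. Together with Lemma \ref{propagation}, the next statement proves Theorem \ref{main}.

\begin{theo}
The map $s\mapsto\phi_s$ is an isomorphism from $H^0(\sr M,\al L^k)$ onto the space of $\g(F)$-invariant linear forms on $\al H$.
\end{theo}
\begin{proof}
Observe that $\theta_s(w(a)o)$ is a \emph{polynomial} in $a$. It is the section $q_w^*s$, written in the trivialization given by $w(a)o$.

\smallskip
\emph{Step 1: $\phi_s$ is $\g(F)$-invariant.} Let $x\in\g(F)$ be triangular. The function $\theta_s$ is invariant under $G(F)$. By Lemma \ref{rational}, the polynomial $\theta_s(\Exp(bx)w(a)o)$ does not depend on $b$, for any word $w$. Taking the coefficient of $b$ in \eqref{taylor} gives $\phi_s(xV)=0$. By \eqref{span}, such elements $x$ generate $\g(F)$.

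\smallskip
\emph{Step 2: $\phi_s$ factors through $\al H$.} Fix a Chevalley generator $f_i$, and take $D$ as in \eqref{uniform}. The subspace $\g(F)+\g(\bb O(-D))+\bb CK$ has finite codimension in $\hg$, because $H^1(X,\al O(-D))$ is finite dimensional. Choose $x_1,\dots,x_N\in\al N$ forming a basis of a complement. By PBW, $U(\hg)$ is spanned by the products
$$u'\,x_1^{n_1}\cdots x_N^{n_N}\,u'',\qquad u'\in U(\g(F)),\quad u''\in U\bigl(\g(\bb O(-D))\oplus\bb CK\bigr).$$
By Step 1 and \eqref{uniform}, the form $\phi_s$ vanishes on $U(\hg)f_i^jv$ as soon as
$$\phi_s(x_1^{n_1}\cdots x_N^{n_N}f_i^jv)=0\qquad\text{for all }n_1,\dots,n_N.$$
Up to factorials, these numbers are coefficients of the polynomial \eqref{taylor} attached to $\theta_s$ and the single word $(x_1,\dots,x_N,f_i)$. So they all vanish once $j$ exceeds its degree. By \eqref{sl2}, $\phi_s$ vanishes on $U(\hg)f_i^{m_i+1}v$, as required.

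\smallskip
\emph{Step 3: injectivity.} If $\phi_s=0$, then $q_w^*s=0$ for all $w$ by \eqref{taylor}. So $s=0$ by Lemma \ref{charts}.

\smallskip
\emph{Step 4: surjectivity.} Let $\phi$ be a $\g(F)$-invariant form on $\al H$, and consider $\phi\circ\iota:T(\bb C)\ra\bb C$. It is homogeneous of degree $k$. For triangular $x\in\g(F)$, Lemma \ref{rational} and Proposition \ref{plucker} give
$$\phi\bigl(\iota(\exp(x)*z)\bigr)=\phi\bigl(\Exp(x)\,\iota(z)\bigr)=\phi(\iota(z)).$$
By \eqref{generation}, $\phi\circ\iota$ is invariant under $G(F)$. By Lemma \ref{weil}, it therefore assigns to each $E\in\sr M(\bb C)$ an element of the fibre $\al L_E^k$, compatibly with isomorphisms.

On the chart $U_w$ this assignment is given by the polynomial $\phi(w(a)v)$, so it is a regular section $s_w$ of $q_w^*\al L^k$. The pullbacks of $s_w$ and $s_{w'}$ to $U_w\times_{\sr M}U_{w'}$ agree at every $\bb C$-point. This algebraic space is smooth over $\bb C$, hence reduced, so the pullbacks are equal. By Lemma \ref{charts} and smooth descent, the $s_w$ come from a section $s\in H^0(\sr M,\al L^k)$. Finally $\theta_s(w(a)o)=\phi(w(a)v)$ for every word, so $\phi_s=\phi$ by \eqref{taylor}.
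\end{proof}

\begin{rema}
The definition of $\phi_s$ involves only the point $o$ and the action of $\hg$ on $T$. That action does not depend on the coordinates $t_p$: the Lie algebra $\g(\bb A)$ is perfect, so the identification \eqref{lie} of central extensions is unique. Nor does it depend on the isomorphism $\al P^2\cong\al D$, since functions on $\sr M$ are constant by the case $k=0$. Replacing $o$ by $\lambda o$ multiplies $\phi_s$ by $\lambda^k$. Thus the isomorphism $H^0(\sr M,\al L^k)\cong\al V_{\sigma,\pm}(k)\otimes\al L^k_{E_0}$ is independent of these choices.
\end{rema}

\end{document}
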